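\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{organisation}{Organisation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lqr}{{L^q_tL^r_x}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Smoothing estimates with convex velocity domains]{Smoothing estimates for the kinetic transport equation with convex velocity domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bez, Cunanan and Lee characterised the $L^2\to L^q_tL^r_x$ smoothing estimates in hyperbolic Sobolev spaces for velocity averages over the unit ball and sphere. We replace the ball by an arbitrary convex body in $\R^d$. For all $d\ge2$ and $q,r\in[2,\infty)$ we determine exactly which estimates hold for every convex body. For an individual body with a curved piece of boundary we give a complete characterisation in terms of the area of caps, critical regularity included, whenever $q,r\ge4$ or $d=2$. The number $4$ cannot be lowered when $d\ge3$.
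\end{abstract}

\maketitle

\section{Introduction}

Averaging a solution of the kinetic transport equation $(\partial_t+v\cdot\nabla)F=0$ in the velocity variable makes it smoother, as was shown by Golse--Perthame--Sentis \cite{GPS} and Golse--Lions--Perthame--Sentis \cite{GLPS}. The gain depends on the geometry of the set of velocities. Sharp mixed-norm results are known for the unit sphere and the unit ball, and our aim is to obtain such results without symmetry, smoothness or non-vanishing curvature.

Let $d\ge2$, let $K\subset\R^d$ be a convex body with the origin in its interior, and let $h(\xi)=\max_{v\in K}v\cdot\xi$. Write $\mu_{-1}=\sigma$ for surface measure on $\partial K$ and $\mu_0$ for Lebesgue measure on $K$. For $\kappa\in\{-1,0\}$ consider
\[
\rho_\kappa f(x,t)=\int f(x-tv,v)\dd\mu_\kappa(v).
\]
The Fourier transform of $\rho_\kappa f$ is supported where $-h(\xi)\le\tau\le h(-\xi)$. Accordingly, we let $D_+$ and $D_-$ be the operators with multipliers
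\[
|\xi|+|\tau|\qquad\text{and}\qquad\min\{|\tau+h(\xi)|,|\tau-h(-\xi)|\}.
\]
For the unit ball, $D_-$ is the usual hyperbolic derivative, with multiplier $||\xi|-|\tau||$. We study the estimate
\begin{equation}\label{e:main}
\|D_+^{\beta_+}D_-^{\beta_-}\rho_\kappa f\|_\lqr\le C\|f\|_{L^2(\mathrm dx\,\mathrm d\mu_\kappa)}.
\end{equation}
In \eqref{e:main} we always assume that $q,r\in[2,\infty)$ and that $\beta_++\beta_-=\frac dr+\frac1q-\frac d2$, as scaling requires.

For the sphere and $q=r=2$, such estimates are due to Bournaveas--Perthame \cite{BP} and Bournaveas--Guti\'errez \cite{BG}. Bennett, Bez, Guti\'errez and Lee \cite{BBGL} treated all $q,r$ for the sphere and the ball, apart from the critical regularity. That case was settled by Bez, Cunanan and Lee \cite{BCL}. Their theorem says that, when $K$ is the unit ball, \eqref{e:main} holds if and only if $\beta_-\ge\frac1q+\frac{d-1}{2r}-\frac{d+\kappa}2$ and
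\begin{equation}\label{e:floor}
\beta_->-\frac{d+1+2\kappa}4.
\end{equation}

For a general body, the first of these conditions is replaced by a condition on caps. For $\omega\in\mathbb S^{d-1}$ put
\[
\Gamma(\omega,\delta)=\{v\in K:v\cdot\omega\ge h(\omega)-\delta\},\qquad a(\omega,\delta)=\sigma(\Gamma(\omega,\delta)).
\]
Define $\gamma\in\R$ by
\begin{equation}\label{e:gamma}
\beta_-=\frac1q+\frac{d-1-\gamma}r-\frac{d+\kappa}2.
\end{equation}
The \emph{cap condition} is
\begin{equation}\label{e:cap}
\sup_\omega a(\omega,\delta)\le C\delta^\gamma\qquad(0<\delta\le1).
\end{equation}
We call $K$ \emph{somewhere curved} if, for a set of $\omega$ of positive measure, $K$ contains a ball touching the hyperplane $v\cdot\omega=h(\omega)$. This holds if $\partial K$ is $C^{1,1}$, or if some open piece of it is $C^2$ with positive curvature.

\begin{theorem}[A given body]\label{t:given}
Let $K$ be a convex body, and assume one of the following:
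\begin{enumerate}[\rm(i)]
\item $q,r\ge4$;
\item $d=2$, or $r=2$, or $\beta_-\ge0$;
\item $d=3$, $r<4$ and $\frac1q+\frac1r\ge\frac12$;
\item the Gauss map $\partial K\to\mathbb S^{d-1}$ is a bi-Lipschitz homeomorphism.
\end{enumerate}
If \eqref{e:floor} holds, then \eqref{e:main} is equivalent to \eqref{e:cap}. If $K$ is somewhere curved, then \eqref{e:main} holds if and only if both \eqref{e:floor} and \eqref{e:cap} hold.
\end{theorem}

For the unit ball, \eqref{e:cap} means $\gamma\le\frac{d-1}2$, so (iv) contains the theorem of \cite{BCL}. For the unit ball of $\ell^m$, $2\le m<\infty$, it means $\gamma\le\frac{d-1}m$. When $d\le3$, every pure norm $q=r$ is covered.

Our second theorem has no restriction on $d$, $q$ or $r$. Let
\[
\beta_-^\sharp=\max\bigg\{\frac1q+\frac{d-1}r-\frac d2,\ \frac1q-\frac{d+2}4,\ -\frac{d+1}4\bigg\}-\frac\kappa2.
\]
The three terms come from a cube, a cone and a ball, respectively.

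\begin{theorem}[All bodies]\label{t:all}
\leavevmode
\begin{enumerate}
\item Suppose that $q\ge4$ and $\frac1q+\frac{d-1}r\le\frac{d-1}4$, or that $q=2$ and $\frac{d-1}r\le\frac{d-2}4$. Then \eqref{e:main} holds for every convex body if and only if $\beta_->\beta_-^\sharp$.
\item For all other $q,r\in[2,\infty)$, \eqref{e:main} holds for every convex body if and only if $\beta_-\ge\beta_-^\sharp$.
\end{enumerate}
\end{theorem}

One would like Theorem \ref{t:given} to hold for all exponents. This is false when $d\ge3$: Proposition \ref{p:four} shows that neither $q\ge4$ nor $r\ge4$ can be relaxed in (i). Theorem \ref{t:unified} gives a further range in which the cap condition suffices, but we do not have a characterisation for each individual body when $d\ge3$ and $\min\{q,r\}<4$. Nor do we treat nowhere curved bodies when \eqref{e:floor} fails.

The proofs in \cite{BBGL,BCL} rest on Strichartz estimates for the wave equation. These fail for $e^{ith(D)}$ in general, since $h$ may be piecewise linear. We use instead a convolution inequality on the cone $\tau=h(\xi)$, valid for every convex body, which deduces the estimates at $(2q,2r)$ from easier ones at $(q,r)$.

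The passage from a convolution bound to a norm bound is the familiar Cauchy--Schwarz argument, as in Klainerman--Machedon \cite{KM}. We take the duality principle from \cite{BBGL}, where it is stated for general velocity measures. Localisation in time and summation by real interpolation follow \cite{BCL}, which builds on Keel--Tao \cite{KT}. For smooth convex hypersurfaces of finite type, caps are known to govern Fourier decay \cite{BNW} and $L^2$ restriction \cite{Ios}. Related work includes restriction to cones over degenerate smooth curves \cite{Bus,Hic} and multipliers for rough planar convex domains \cite{SZ}.

\begin{organisation}
Section \ref{s:unified} states a theorem containing both results and reduces its sufficiency claims to estimates at a single scale. These are proved in Section \ref{s:single}. Section \ref{s:nec} contains the necessary conditions.
\end{organisation}

\section{A unified theorem and reduction to a weighted cone multiplier}\label{s:unified}

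For $-1<\kappa\le0$ let $\mathrm d\mu_\kappa=(1-\|v\|_K)^\kappa\mathbf 1_K(v)\dd v$, where $\|\cdot\|_K$ is the gauge of $K$. We write
\[
n=d-1,\qquad b=2\beta_-+\kappa,
\]
so that \eqref{e:floor} reads $b>-\frac{d+1}2$. Define the continuous function
\[
\gamma^*(q,r)=\begin{cases}\min\big\{1,\frac{2r}{q(r-2)}\big\},&2\le r\le4,\\[3pt] n-\frac{nr}4+\frac r{\max\{q,4\}},&r\ge4,\end{cases}
\]
with $\gamma^*(q,2)=1$. By \eqref{e:gamma},
\begin{equation}\label{e:equiv}
\gamma<\gamma^*(q,r)\iff b>\max\Big\{\frac2q-\frac{d+2}2,-\frac{d+1}2\Big\}\qquad(r\ge4).
\end{equation}

\begin{theorem}[Unified]\label{t:unified}
Theorems \ref{t:given} and \ref{t:all} hold for all $\kappa\in[-1,0]$. Moreover, for every convex body and all $q,r\in[2,\infty)$, \eqref{e:main} implies \eqref{e:cap}, and the converse holds if $\gamma<\gamma^*(q,r)$.
\end{theorem}

Implicit constants may depend on $K$ and the exponents, and $c$ denotes a small positive constant. The scales $\delta,\ep$ are always $\lesssim1$, and sums over them are dyadic. For $\xi\ne0$, the symbols $\Gamma(\xi,\delta)$ and $a(\xi,\delta)$ refer to the direction $\xi/|\xi|$.

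\subsection{Caps and sections}
From now on we replace $\sigma$ by the comparable measure $(v\cdot\nu(v))\dd\sigma(v)$, where $\nu$ is the outer normal. This affects neither \eqref{e:main} nor \eqref{e:cap}. Then $\mathrm dv=\lambda^n\dd\lambda\dd\sigma(u)$ for $v=\lambda u$, $u\in\partial K$.

Homotheties centred at a point of $K$ with $v\cdot\omega=h(\omega)$ show that $\Gamma(\omega,\delta)$ contains a ball of radius $\sim\delta$, and that $|\Gamma(\omega,2\delta)|\le2^d|\Gamma(\omega,\delta)|$. For small $\delta$, if $\lambda u\in\Gamma(\omega,\delta)$, then $u\in\Gamma(\omega,\delta)$ and $1-\lambda\lesssim\delta$. Conversely, if $u\in\Gamma(\omega,\delta/2)$ and $0\le1-\lambda\le c\delta$, then $\lambda u\in\Gamma(\omega,\delta)$. Hence
\begin{equation}\label{e:vol}
|\Gamma(\omega,\delta)|\sim\delta\,a(\omega,\delta),\qquad a(\omega,2\delta)\sim a(\omega,\delta).
\end{equation}
If a ball in $K$ touches the hyperplane $v\cdot\omega=h(\omega)$, then $a(\omega,\delta)\ge c_\omega\delta^{n/2}$. Such an $\omega$ always exists, so \eqref{e:cap} forces $\gamma\le n/2$.

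By John's theorem, $|(E-E)^\circ|\sim|E|^{-1}$ for every convex body $E$, where $\circ$ denotes the polar. Consequently
\begin{equation}\label{e:width}
|\{\omega\in\mathbb S^n:E\text{ has width at most $\delta$ in direction }\omega\}|\lesssim\delta^d/|E|.
\end{equation}

\begin{lemma}\label{l:sections}
\leavevmode
\begin{enumerate}
\item For almost every $\omega$, the image of $\mu_\kappa$ under $v\mapsto v\cdot\omega$ has a density $m_\kappa$, and $m_\kappa(p)\lesssim s^\kappa a(\omega,s)$ for $0\le p<h(\omega)$, where $s=h(\omega)-p$.
\item If \eqref{e:cap} holds with $\gamma<1$, then $|\widehat\sigma(\xi)|\lesssim(1+|\xi|)^{-\gamma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Brunn's theorem, $m_0=g^n$ with $g$ concave on $J=[-h(-\omega),h(\omega)]$. Thus $|g'(p)|\le g(p)/\operatorname{dist}(p,\partial J)$. A cap of height $s$ contains a cone of height $s$ over its base, so $m_0(p)\lesssim a(\omega,s)$.

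The sections of $\lambda K$ have measure $\lambda^nm_0(p/\lambda)$. Differentiating at $\lambda=1$, we find that in the interior of $J$ the image of $\sigma$ has density
\[
m_{-1}=ng^{n-1}(g-pg').
\]
For almost every $\omega$ there are no atoms at $\partial J$. This proves (1) for $\kappa=-1,0$. For $\kappa>-1$,
\[
m_\kappa(p)=\int_{p/h(\omega)}^1(1-\lambda)^\kappa\lambda^{n-1}m_{-1}(p/\lambda)\dd\lambda.
\]
The range $1-\lambda\ge cs$ contributes $O(s^\kappa m_0(p))$. In the remaining range $m_{-1}(p/\lambda)\lesssim a(\omega,s)/s$, and (1) follows.

For (2) we may assume $0<\gamma<1$ and $\xi=t\omega$ with $t\ge1$. The part of $J$ within $1/t$ of $\partial J$ carries mass $O(t^{-\gamma})$. Split the rest into intervals on which $\operatorname{dist}(p,\partial J)\sim\ep$, at most two for each dyadic $\ep\gtrsim1/t$. On such an interval $g\lesssim\ep^{\gamma/n}$, $|g'|\lesssim\ep^{\gamma/n-1}$, and $g'$ is monotone. So the supremum and the variation of $m_{-1}$ there are $O(\ep^{\gamma-1})$. Integration by parts bounds the total contribution by $t^{-1}\sum_{\ep\gtrsim1/t}\ep^{\gamma-1}\lesssim t^{-\gamma}$.
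\end{proof}

\subsection{The multiplier}
For $W\ge0$ on $\R^{d+1}$, let $[W]_{q,r}$ be the square of the $L^2\to\lqr$ norm of the multiplier operator $W^{1/2}(D)$. Up to a fixed factor, this is the best constant in $\int|\widehat G|^2W\le C\|G\|^2_{L^{q'}_tL^{r'}_x}$. Hence $[W]_{q,r}$ is monotone and subadditive in $W$, and is unchanged when $W$ is translated. By Stein's interpolation theorem,
\begin{equation}\label{e:stein}
[W_0^{1-\theta}W_1^\theta]_{q,r}\le[W_0]_{q_0,r_0}^{1-\theta}[W_1]_{q_1,r_1}^\theta
\end{equation}
when $(\frac1q,\frac1r)=(1-\theta)(\frac1{q_0},\frac1{r_0})+\theta(\frac1{q_1},\frac1{r_1})$.

Put $\Delta(\xi,v)=\min\{h(\xi)-v\cdot\xi,\,h(-\xi)+v\cdot\xi\}$. We interpret \eqref{e:main} first on the dense class of $f$ for which $|\xi|$ and $\Delta$ stay in a compact subset of $(0,\infty)$ on the support of $\widehat f(\xi,v)$. The spatial Fourier transform of $\rho_\kappa^*G$ is $\widehat G(\xi,-v\cdot\xi)$. So, by duality and reflection in time, \eqref{e:main} is equivalent to
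\begin{equation}\label{e:dual}
\iint|\widehat G(\xi,v\cdot\xi)|^2|\xi|^{2\beta_+}\Delta(\xi,v)^{2\beta_-}\dd\mu_\kappa(v)\dd\xi\lesssim\|G\|^2_{L^{q'}_tL^{r'}_x}.
\end{equation}

The left side is $\int|\widehat G|^2\mathbf w$ for an even homogeneous weight $\mathbf w$. Since $q',r'\in(1,2]$, the spatial Littlewood--Paley projections satisfy $\sum_j\|P_jG\|^2\lesssim\|G\|^2$ in $L^{q'}_tL^{r'}_x$. By scaling and evenness we may therefore restrict $\mathbf w$ to $0\le\tau<h(\xi)$ and $\xi\in B$, where $B$ is an arbitrary ball in $\{\frac12\le|\xi|\le1\}$. There, Lemma \ref{l:sections} gives, with $s=h(\xi)-\tau$,
\begin{equation}\label{e:decomp}
\mathbf w\lesssim s^ba(\xi,s)\lesssim\sum_\delta\delta^bw_\delta,\qquad w_\delta(\xi,\tau):=a(\xi,\delta)\mathbf 1_B(\xi)\mathbf 1_{|\tau-h(\xi)|\le\delta}.
\end{equation}
We set
\[
N_{q,r}(\delta)=[w_\delta]_{q,r},\qquad\alpha(q,r)=d-\frac2q-\frac{2(n-\gamma)}r.
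\]
Relation \eqref{e:gamma} says that $b=-\alpha(q,r)$. In the next theorem and its proof, $\gamma$ is fixed while $q$ and $r$ vary.

\begin{theorem}\label{t:single}
Suppose that $K$ satisfies \eqref{e:cap}. Then
\begin{equation}\label{e:single}
N_{q,r}(\delta)\lesssim\delta^{\alpha(q,r)}
\end{equation}
in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $r=2$;
\item $\gamma<\gamma^*(q,r)$;
\item $d=3$, $\gamma=1$, $r<4$ and $\frac1q+\frac1r>\frac12$;
\item $\alpha(q,r)<\frac{d+1}2$, and either $d=2$ or the Gauss map is bi-Lipschitz.
\end{enumerate}
Also, if $d\ge3$ and $r_*=\frac{4n}{n-1}$, then for every $K$,
\begin{equation}\label{e:corner}
N_{q,r}(\delta)\lesssim\delta^{\frac{d+2}2-\frac2q}\qquad(2\le q\le4,\ r\ge r_*).
\end{equation}
\end{theorem}

\subsection{Summation at the critical regularity}

\begin{lemma}\label{l:sum}
Let $z\mapsto(1/q_z,1/r_z)$, $|z|\le1$, be a non-constant affine map into $(0,\frac12]^2$ such that either $r_z$ is constant or $q_z\equiv2$. Let $\alpha_z=\alpha_0+\lambda z$ with $\lambda>0$. If $[W_\delta]_{q_z,r_z}\lesssim\delta^{\alpha_z}$ for $|z|\le1$, then
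\[
\Big[\sum_\delta\delta^{-\alpha_0}W_\delta\Big]_{q_0,r_0}\le\Big[\Big(\sum_\delta(\delta^{-\alpha_0}W_\delta)^{1/2}\Big)^2\Big]_{q_0,r_0}\lesssim1.
\]
\end{lemma}

\begin{proof}
The operator $T(g_\delta)=\sum_\delta W_\delta^{1/2}(D)g_\delta$ satisfies
\[
\|T(g_\delta)\|_{L^{q_z}_tL^{r_z}_x}\lesssim\sum_\delta\delta^{\alpha_z/2}\|g_\delta\|_2.
\]
Apply the real method $(\cdot,\cdot)_{1/2,2}$ to $z=\pm\frac12$. The domain becomes the space with norm $(\sum\delta^{\alpha_0}\|g_\delta\|_2^2)^{1/2}$, by \cite[Theorem 5.6.1]{BL}. The target becomes $L^{q_0,2}_tL^{r_0}_x$ in the first case and $L^2_tL^{r_0,2}_x$ in the second \cite{BL,LP}. Both embed in $L^{q_0}_tL^{r_0}_x$, and duality gives $[\sum\delta^{-\alpha_0}W_\delta]_{q_0,r_0}\lesssim1$.

For $j\ge0$ and $|z|\le\frac12$, using \eqref{e:stein} at $z\pm\frac12$ gives
\[
[(W_\delta W_{2^j\delta})^{1/2}]_{q_z,r_z}\lesssim2^{-j\lambda/4}(2^{j/2}\delta)^{\alpha_z}.
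\]
Apply the first step to these weights, indexed by $2^{j/2}\delta$. Expanding the square and summing in $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{t:unified}]
Assume \eqref{e:cap}. If $q=r=2$, then $b=-\gamma$, and the first bound in \eqref{e:decomp} gives \eqref{e:main}. Otherwise, each of (a)--(d) persists under small changes of $q$ when $q>2$, and under small changes of $r$ when $q=2<r$. Since $\gamma\le n/2$, the exponent $\alpha$ is non-constant in both directions. So \eqref{e:decomp} and Lemma \ref{l:sum} give \eqref{e:main} in all cases (a)--(d).

We check that these cases cover Theorem \ref{t:given}. Condition \eqref{e:floor} means $\alpha(q,r)<\frac{d+1}2$. Case (i) falls under (b) by \eqref{e:equiv}. In case (iii) we have $\gamma\le1=\gamma^*$, so (b) or (c) applies. Case (iv) and the cases $d=2$ and $r=2$ fall under (d) or (a). If $\beta_-\ge0$, $d\ge3$ and $r>2$, then $b\ge-1$, that is,
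\[
n\Big(1-\frac2r\Big)+\frac{2\gamma}r\le\frac2q.
\]
Hence $\gamma<1$ and $\gamma(1-\frac2r)<\frac2q$, which gives (b) for $r\le4$. For $r\ge4$, (b) follows from \eqref{e:equiv}.

In Theorem \ref{t:all} the hypothesis gives $\gamma\le0$, so \eqref{e:cap} is trivial. We have $\gamma^*>0$ for $r\le4$. By \eqref{e:equiv}, the only case not covered by (b) is $b=\frac2q-\frac{d+2}2$ with $d\ge3$, $2<q<4$ and $r\ge r_*$. It follows from \eqref{e:corner} and Lemma \ref{l:sum}, with $q$ varying.
\end{proof}

\section{Proof of Theorem \ref{t:single}: estimates at a single scale}\label{s:single}

\subsection{Outline}
When $\alpha(q,r)<1$, we dominate $w_\delta$ by a multiplier whose kernel is an average over $\partial K$. A bound for $w_\delta*w_\delta$ then doubles the exponents. Since
\begin{equation}\label{e:half}
\alpha(q/2,r/2)=2\alpha(q,r)-d,
\end{equation}
doubling turns the condition $\alpha<1$ into exactly $\alpha<\frac{d+1}2$. This leads to (b), (c) and \eqref{e:corner}. The two parts of (d) need separate arguments. By Bernstein's inequality we may assume that $\delta$ is small.

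Below, $\phi\ge0$ is a smooth radial function supported in $\{\frac14\le|\xi|\le2\}$ and equal to $1$ on $\{\frac12\le|\xi|\le1\}$. The Schwartz function $\psi\ge0$ on $\R$ has $\check\psi$ compactly supported, and $\psi\ge1$ on a long fixed interval about $0$. By the Riesz--Thorin theorem and Young's inequality in time, convolution with a kernel $k(x,t)$ maps $L^{q'}_tL^{r'}_x$ to $\lqr$ with norm at most
\begin{equation}\label{e:kernel}
\Big\|\,\|k(\cdot,t)\|_\infty^{1-2/r}\|\mathcal F_xk(\cdot,t)\|_\infty^{2/r}\Big\|_{L^{q/2}_t}.
\end{equation}

\subsection{The case $r=2$ and localisation in time}
Plancherel's theorem gives $N_{2,2}(\delta)\lesssim\delta^\gamma$. With Cauchy--Schwarz in $\tau$ it gives $N_{\infty,2}(\delta)\lesssim\delta^{1+\gamma}$. Interpolation proves (a) for $2\le q\le\infty$.

We shall also use
\begin{equation}\label{e:local}
N_{q,r}(\delta)\lesssim\delta^{2/\tilde q-2/q}N_{\tilde q,r}(2\delta)\qquad(2\le q\le\tilde q).
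\end{equation}
To see this, let $u=w_\delta^{1/2}(D)g$ with $\widehat g$ supported in the support of $w_\delta$. Take a Schwartz function $\chi$ with $|\chi|\ge1$ on $[0,1]$ and $\widehat\chi$ supported in $[-1,1]$. With $\chi_j(t)=\chi(\delta t-j)$ we have $\chi_ju=w_{2\delta}^{1/2}(D)(\chi_jg)$. H\"older's inequality on intervals of length $1/\delta$ and the embedding $\ell^2\subset\ell^q$ give
\[
\|u\|_\lqr^2\le\delta^{2/\tilde q-2/q}\sum_j\|\chi_ju\|^2_{L^{\tilde q}_tL^r_x}.
\]
Now \eqref{e:local} follows from $\sum_j\|\chi_jg\|_2^2\lesssim\|g\|_2^2$.

\subsection{The case $\alpha(q,r)<1$}\label{ss:easy}
The hypothesis reads
\[
\theta:=n\Big(1-\frac2r\Big)+\frac{2\gamma}r<\frac2q,
\]
and it implies $\gamma<1$. On the support of $w_\delta$ we have $|\tau-v\cdot\xi|\le2\delta$ for all $v\in\Gamma(\xi,\delta)$. Hence
\[
w_\delta(\xi,\tau)\le\phi(\xi)\int\psi\Big(\frac{\tau-v\cdot\xi}\delta\Big)\dd\sigma(v).
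\]
The right side has kernel $k(x,t)=\delta\check\psi(\delta t)\int\check\phi(x+tv)\dd\sigma(v)$, which is supported in $|t|\lesssim1/\delta$. A ball of radius $\ep$ has $\sigma$-measure $O(\ep^n)$, so $\|k(\cdot,t)\|_\infty\lesssim\delta(1+|t|)^{-n}$. By Lemma \ref{l:sections}, $\|\mathcal F_xk(\cdot,t)\|_\infty\lesssim\delta(1+|t|)^{-\gamma}$. Thus \eqref{e:kernel} gives
\[
N_{q,r}(\delta)\lesssim\delta^{1+\theta-2/q}=\delta^{\alpha(q,r)}.
\]

\subsection{Doubling the exponents}\label{ss:double}
The first lemma says that, in mean square, the caps of any convex body are no larger than those of a ball. It is in the spirit of economic cap coverings \cite{BaL} and of the duality between caps and polar caps in \cite{AAFM}.

\begin{lemma}\label{l:square}
Let $\xi\ne0$, $\delta\le\ep$ and $\Omega=\{\omega\in\mathbb S^n:\Gamma(\omega,\delta)\subset\Gamma(\xi,\ep)\}$. Then
\[
\int_\Omega a(\omega,\delta)^2\dd\omega\lesssim\delta^na(\xi,\ep).
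\]
\end{lemma}

\begin{proof}
For $v\in K$ let $\Omega_v=\{\omega:v\in\Gamma(\omega,\delta)\}$. Fix $\omega$, and write the John ellipsoid of $\Gamma(\omega,\delta)$ as $v_0+2Z$ with $Z$ centred at $0$. Let $v\in v_0+Z$. Then $v$ is interior to $\Gamma(\omega,\delta)$, so $|\Omega_v|>0$. Also $v+Z\subset K$, so $Z$ has width at most $2\delta$ in every direction of $\Omega_v$. By \eqref{e:width}, $|\Omega_v|\lesssim\delta^d/|Z|$. Since $|Z|\sim|\Gamma(\omega,\delta)|$, we get
\[
|\Gamma(\omega,\delta)|^2\lesssim\delta^d\int_{\{v\in K:|\Omega_v|>0\}}\frac{\mathbf 1_{\Omega_v}(\omega)}{|\Omega_v|}\dd v.
\]
Integrating over $\Omega$ and using \eqref{e:vol} gives $\int_\Omega a^2\lesssim\delta^{d-2}|E|$, where $E=\bigcup_{\omega\in\Omega}\Gamma(\omega,\delta)$. The set $E$ lies in $\Gamma(\xi,\ep)\cap\{1-\|v\|_K\lesssim\delta\}$. Polar coordinates give $|E|\lesssim\delta a(\xi,\ep)$.
\end{proof}

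\begin{proposition}\label{p:conv}
For every convex body,
\[
w_\delta*w_\delta(2\xi,2\tau)\lesssim\delta^{d+1}\Big(\sum_{\ep\ge\delta}\big(\ep^{-1}w_\ep(\xi,\tau)\big)^{1/2}\Big)^2.
\]
\end{proposition}

\begin{proof}
Write $\eta'=2\xi-\eta$ and
\[
S=\{\eta:\ \eta,\eta'\in B,\ |h(\eta)+h(\eta')-2\tau|\le2\delta\}.
\]
The left side is at most $2\delta\int_Sa(\eta,\delta)a(\eta',\delta)\dd\eta$. Assume $S\ne\emptyset$. By convexity, $\xi\in B$ and $\tau\ge h(\xi)-\delta$. So the affine function $L(v)=\tau+2\delta-v\cdot\xi$ satisfies $\delta\le L\lesssim1$ on $K$. For $v\in K$, the function $H_v(\eta)=h(\eta)-v\cdot\eta$ is non-negative and homogeneous of degree one, and
\begin{equation}\label{e:HL}
2L(v)-6\delta\le H_v(\eta)+H_v(\eta')\le2L(v)\qquad(\eta\in S).
\end{equation}
Let $\ell(\eta)$ be the maximum of $L$ on $\Gamma(\eta,\delta)$. For dyadic $\ep,\ep'\ge\delta$ put
\[
S_{\ep,\ep'}=\{\eta\in S:\ \ep/2<\ell(\eta)\le\ep,\ \ep'/2<\ell(\eta')\le\ep'\}.
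\]

We claim that each ray from the origin meets $S_{\ep,\ep'}$ in a set of length $O(\delta/\ep')$. We may assume $\ep'\ge14\delta$. Suppose that $\eta$ and $\lambda\eta$ lie in $S_{\ep,\ep'}$, with $\lambda>1$. Choose $v\in\Gamma(\eta',\delta)$ with $2L(v)>\ep'$. Then $H_v(\eta')\le\delta$, so \eqref{e:HL} gives $H_v(\eta)\ge2L(v)-7\delta$. Applied to $\lambda\eta$, it gives $\lambda H_v(\eta)\le2L(v)$. Hence $\lambda-1\le14\delta/\ep'$, which proves the claim.

Let $Y=\{\eta/|\eta|:\eta\in S\}$ and
\[
Q_\ep=\int_{\{\omega\in Y:\ell(\omega)\le\ep\}}a(\omega,\delta)^2\dd\omega.
\]
By the claim, $\int_{S_{\ep,\ep'}}a(\eta,\delta)^2\dd\eta\lesssim\delta Q_\ep/\ep'$. By the symmetry $\eta\leftrightarrow\eta'$, also $\int_{S_{\ep,\ep'}}a(\eta',\delta)^2\dd\eta\lesssim\delta Q_{\ep'}/\ep$. Cauchy--Schwarz on each $S_{\ep,\ep'}$ yields
\begin{equation}\label{e:Q}
w_\delta*w_\delta(2\xi,2\tau)\lesssim\delta^2\Big(\sum_{\ep\ge\delta}(Q_\ep/\ep)^{1/2}\Big)^2.
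\end{equation}
If $Q_\ep\ne0$, then $\min_KL\le\ep$, and so $|\tau-h(\xi)|\le\ep$. Moreover $K\cap\{L\le\ep\}\subset\Gamma(\xi,2\ep)$. Lemma \ref{l:square} therefore gives $Q_\ep\lesssim\delta^nw_\ep(\xi,\tau)$, as required.
\end{proof}

If $\widehat u=W^{1/2}\widehat g$, then Cauchy--Schwarz gives
\[
|\widehat{u^2}|\lesssim(W*W)^{1/2}(|\widehat g|^2*|\widehat g|^2)^{1/2}.
\]
The last factor has $L^2$ norm $\|\widehat g\|_2^2$, so $[W]_{2q,2r}^2\lesssim[W*W]_{q,r}$. With Proposition \ref{p:conv}, this gives
\begin{equation}\label{e:double}
N_{2q,2r}(\delta)^2\lesssim[w_\delta*w_\delta]_{q,r}\lesssim\delta^{d+1}\Big[\Big(\sum_{\ep\ge\delta}(\ep^{-1}w_\ep)^{1/2}\Big)^2\Big]_{q,r}.
\end{equation}

\subsection{The case $\gamma<\gamma^*$ and the endpoint \eqref{e:corner}}
First let $q,r\ge4$, so that the hypothesis is $\alpha(q,r)<\frac{d+1}2$. By \eqref{e:half}, Section \ref{ss:easy} applies at $(q/2,r/2)$. So \eqref{e:double} and the triangle inequality give
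\begin{align*}
N_{q,r}(\delta)&\lesssim\delta^{\frac{d+1}2}\sum_{\ep\ge\delta}\big(\ep^{-1}N_{q/2,r/2}(\ep)\big)^{1/2}\\
&\lesssim\delta^{\frac{d+1}2}\sum_{\ep\ge\delta}\ep^{\alpha(q,r)-\frac{d+1}2}\lesssim\delta^{\alpha(q,r)}.
\end{align*}
If $q<4\le r$, then $\gamma^*(q,r)=\gamma^*(4,r)$, and we use \eqref{e:local} with $\tilde q=4$.

If $2<r<4$, put $\theta=2-\frac4r$ and $\frac1{q_1}=\min\{\frac12,\frac1{\theta q}\}$. Then $\gamma^*(q_1,4)=\gamma^*(q,r)$, and $\frac1q=\frac{1-\theta}{q_0}+\frac\theta{q_1}$ for some $q_0\in[2,\infty]$. Interpolation between $(q_0,2)$ and $(q_1,4)$ completes the proof of (b).

Now let $d\ge3$. Every body satisfies \eqref{e:cap} with $\gamma=0$, so (b) gives $N_{2,p}(\ep)\lesssim\ep^{n-2n/p}$ for $2\le p<r_*$. The exponent equals $1$ at $p=r_*/2>2$. By Lemma \ref{l:sum}, the last bracket in \eqref{e:double} is $O(1)$ at $(2,r_*/2)$. Hence $N_{4,r_*}(\delta)\lesssim\delta^{(d+1)/2}$. Bernstein's inequality in $x$ and \eqref{e:local} give \eqref{e:corner}.

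\subsection{The case $d=3$ and $\gamma=1$}
We return to the proof of Proposition \ref{p:conv}. The cap condition gives $Q_\ep\lesssim\delta^2|Y|$. If $Q_\ep\ne0$, then $L\le2\ep$ on $\Gamma(\xi,\ep)$. By \eqref{e:HL}, this cap has width at most $8\ep$ in every direction of $Y$. So \eqref{e:width} gives $a(\xi,\ep)\lesssim\ep^2/|Y|$, and therefore
\[
Q_\ep/\ep\lesssim\delta^2\min\{|Y|/\ep,\ \ep/|Y|\}.
\]
Now \eqref{e:Q} gives $\|w_\delta*w_\delta\|_\infty\lesssim\delta^4$, whence $N_{4,4}(\delta)\lesssim\delta^2=\delta^{\alpha(4,4)}$. By \eqref{e:local}, \eqref{e:single} holds for $r=4$ and $2\le q\le4$. Interpolation with (a) proves (c).

\subsection{The case $d=2$}
Here $\gamma\le\frac12$, and the hypothesis is $\frac1q+\frac{1-\gamma}r>\frac14$. It implies $\gamma<\gamma^*$ if $r\ge4$ or $\gamma\le0$, so assume $r<4$ and $\gamma>0$. In the $(\frac1q,\frac1r)$-plane, the remaining region lies in the convex hull of the segments
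\[
\{r=2,\ 2\le q\le\infty\},\quad\{r=4,\ 2\le q<4/\gamma\},\quad\{q=\infty,\ 2<r<4(1-\gamma)\}.
\]
The first two are covered by (a) and (b), so we consider the third.

Let $k$ be the kernel on $\R^2$ of the multiplier $a(\xi,\delta)\phi(\xi)$. Cauchy--Schwarz in $\tau$ gives $N_{\infty,r}(\delta)\lesssim\delta\|k*\cdot\|_{r'\to r}$. We have $k(x)=\int_{\mathbb S^1}a(\omega,\delta)\Phi(x\cdot\omega)\dd\omega$ for a Schwartz function $\Phi$. Split $k$ smoothly into pieces $k_\theta$, for dyadic $\theta\le1$, supported where $1+|x|\sim1/\theta$. Let $\Lambda(\theta)$ be the supremum of $\int_Ia(\omega,\delta)\dd\omega$ over arcs $I$ of length $\theta$.

On the support of $k_\theta$, the set $\{\omega:|x\cdot\omega|\le2^j\}$ is covered by $O(2^j)$ such arcs, so $\|k_\theta\|_\infty\lesssim\Lambda(\theta)$. Also $\widehat{k_\theta}$ is the convolution of $\widehat k$ with an $L^1$-normalised Schwartz function at scale $\theta$, so $\|\widehat{k_\theta}\|_\infty\lesssim\Lambda(\theta)/\theta$. Hence
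\begin{equation}\label{e:plane}
N_{\infty,r}(\delta)\lesssim\delta\sum_{\theta\le1}\theta^{-2/r}\Lambda(\theta).
\end{equation}

Clearly $\Lambda(\theta)\lesssim\theta\delta^\gamma$. For $\theta\ge\delta^{1-\gamma}$ there is a better bound. Put $\ep=\theta^{1/(1-\gamma)}\ge\delta$. A planar cap is the convex hull of its arc, so $\Gamma(\omega_0,4\ep)$ has diameter $O(\ep^\gamma)=O(\ep/\theta)$. Take $y\in K$ with $y\cdot\omega_0=h(\omega_0)$, and let $|\omega-\omega_0|\le c\theta$. Then $(v-y)\cdot\omega\le-2\ep$ on the base of this cap. By following rays from $y$, the same holds at all points of $K$ outside the cap. Thus $\Gamma(\omega,\delta)\subset\Gamma(\omega_0,4\ep)$. Cauchy--Schwarz and Lemma \ref{l:square} now give
\[
\Lambda(\theta)\lesssim(\theta\delta\ep^\gamma)^{1/2}=\delta^{1/2}\theta^{\frac1{2(1-\gamma)}}.
\]
Since $2<r<4(1-\gamma)$, these bounds for the terms of \eqref{e:plane} decay geometrically on both sides of $\theta=\delta^{1-\gamma}$. We obtain $N_{\infty,r}(\delta)\lesssim\delta^{2-2(1-\gamma)/r}$, which is \eqref{e:single}.

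\subsection{The case of a bi-Lipschitz Gauss map}
At this regularity we replace stationary phase by an induction on scales, in the spirit of \cite{Wol}. The inverse of the Gauss map is $\nabla h$, so $h$ is $C^{1,1}$ near the sphere. For $v\in\Gamma(\omega,\delta)$ and small $\eta$, the inequality $v\cdot(\omega+\eta)\le h(\omega+\eta)$ gives
\[
(v-\nabla h(\omega))\cdot\eta\le\delta+O(|\eta|^2).
\]
So caps have diameter $O(\delta^{1/2})$. Therefore $N_{q,r}(\delta)\lesssim\delta^{n/2}M(\delta)$, where
\[
M(\delta)=\big[\mathbf 1_{1/2\le|\xi|\le1}\mathbf 1_{|\tau-h(\xi)|\le\delta}\big]_{q,r}.
\]

Decompose $\phi=\sum_j\phi_j$ smoothly into non-negative pieces on sectors of aperture $O(\delta^{1/2})$ about $\delta^{1/2}$-separated directions $\omega_j$. The points $v_j=\nabla h(\omega_j)$ are $c\delta^{1/2}$-separated, and $|h(\xi)-v_j\cdot\xi|\lesssim\delta$ on the support of $\phi_j$. The weight in $M(\delta)$ is thus at most $\sum_j\phi_j(\xi)\psi((\tau-v_j\cdot\xi)/\delta)$, which has kernel
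\[
k(x,t)=\delta\check\psi(\delta t)\sum_j\check\phi_j(x+tv_j).
\]
Let $A$ be a large dyadic number, and let $\chi\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$. The multiplier of $\chi(A\delta t)k$ is bounded by a constant independent of $A$ times
\[
A^{-1}\phi(\xi)\Big(1+\frac{|\tau-h(\xi)|}{A\delta}\Big)^{-2}.
\]
By translation in $\tau$ and scaling, its contribution to $M(\delta)$ is at most $C_0A^{-1}M(A\delta)$, with $C_0$ independent of $A$.

On the support of the remaining part of $k$, the points $\delta^{1/2}tv_j$ are $c/A$-separated. Since $|\check\phi_j(x)|\lesssim\delta^{n/2}(1+\delta^{1/2}|x|)^{-d-1}$, this part is $O_A(\delta^{1+n/2})$. Its spatial Fourier transform is $O(\delta)$. By \eqref{e:kernel},
\[
M(\delta)\le C_0A^{-1}M(A\delta)+C_A\delta^{1-\frac2q+\frac n2-\frac nr}\qquad(\delta\le1/A).
\]
Because $\gamma\le n/2$, the last exponent is at least $\theta:=\alpha(q,r)-\frac n2$. By hypothesis $\theta<1$. Choose $A$ with $C_0A^{\theta-1}\le\frac12$ and iterate to get $M(\delta)\lesssim\delta^\theta$. This completes the proof of Theorem \ref{t:single}.

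\section{Necessary conditions}\label{s:nec}

Assume \eqref{e:main}. Let $P\subset\{|\xi|\sim1\}$ be a convex body, $y\in\R^d$ and $\delta>0$. In \eqref{e:dual} take $\widehat G=\varphi(\xi)\psi((\tau-y\cdot\xi)/\delta)$, where $\varphi$ is a bump adapted to an ellipsoid that contains $P$ and has comparable volume. The norm of $G$ is $O(|P|^{1/r}\delta^{1/q})$, so
\begin{equation}\label{e:test}
\int_P\int_{|(v-y)\cdot\xi|\le2\delta}\Delta(\xi,v)^{2\beta_-}\dd\mu_\kappa(v)\dd\xi\lesssim|P|^{2/r}\delta^{2/q}.
\end{equation}

\subsection{The cap condition}
Let $\delta$ be small and $\Gamma=\Gamma(\omega,\delta)$, and take $y\in K$ with $y\cdot\omega=h(\omega)$. Put $P=\omega+c\delta(\Gamma-\Gamma)^\circ$. Since $\Gamma$ contains a ball of radius $\sim\delta$, we have $|\xi-\omega|\le\frac12$ on $P$. Also $|P|\sim\delta^n/a(\omega,\delta)$.

Let $\xi\in P$. Then $|(v-y)\cdot\xi|\le2\delta$ on $\Gamma$. Moreover $(v-y)\cdot\xi<0$ on the base of $\Gamma$, and hence on $K\setminus\Gamma$. So $\Delta(\xi,v)=h(\xi)-v\cdot\xi\le4\delta$ for $v\in\Gamma$. We claim that
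\begin{equation}\label{e:lower}
\int_P\int_\Gamma\Delta^{2\beta_-}\dd\mu_\kappa\dd\xi\gtrsim\delta^{b+1}a(\omega,\delta)|P|.
\end{equation}
If $\kappa>-1$, restrict to $v=\lambda u$ with $u\in\partial K\cap\Gamma(\omega,\delta/2)$ and $c\delta/2\le1-\lambda\le c\delta$, where $\Delta\sim\delta$. If $\kappa=-1$ and $\beta_-\le0$, use $\Delta\le4\delta$.

Suppose $\kappa=-1$ and $\beta_->0$. The body $\Gamma-\Gamma$ has inradius $\gtrsim\delta$, so its surface area is $O(|\Gamma|/\delta)$. By monotonicity of surface area for convex sets, $\sigma(v+\lambda(\Gamma-\Gamma))\lesssim\lambda^na(\omega,\delta)$ for every $v$. So, for a small fixed $\lambda$, at least half of the pairs $(v,v')\in\Gamma^2$, measured by $\sigma\times\sigma$, satisfy $v-v'\notin\lambda(\Gamma-\Gamma)$. For such a pair, $\sup_{\xi\in P}(v-v')\cdot(\xi-\omega)\ge c\lambda\delta$. As $P$ is convex and symmetric about $\omega$,
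\[
\Delta(\xi,v)+\Delta(\xi,v')\ge|(v-v')\cdot\xi|\gtrsim\delta
\]
on a fixed proportion of $P$. Averaging over pairs proves \eqref{e:lower}.

Combining \eqref{e:test} and \eqref{e:lower} gives
\[
a(\omega,\delta)^{2/r}\lesssim\delta^{\frac2q+\frac{2n}r-b-d}=\delta^{2\gamma/r},
\]
which is \eqref{e:cap}.

\subsection{Somewhere curved bodies}
Taking $\delta\sim1$ in \eqref{e:test} shows that $\int\Delta(\omega,v)^{2\beta_-}\dd\mu_\kappa(v)$ is finite for almost every $\omega$. Suppose $b\le-\frac{d+1}2$. Then $\beta_-<0$, and this integral is at least a constant multiple of
\[
\sum_\delta\delta^{2\beta_-}\mu_\kappa(\Gamma(\omega,\delta))\gtrsim\sum_\delta\delta^{b+1}a(\omega,\delta).
\]
The sum diverges whenever $a(\omega,\delta)\ge c_\omega\delta^{n/2}$. Hence \eqref{e:floor} is necessary if $K$ is somewhere curved.

\subsection{A cone and a cylinder}
Let $d\ge3$, let $\mathbb B$ be the unit ball, and write $\xi=(\bar\xi,\xi_d)$. In $\R^n$, consider a ball of radius $\sim1$ and a slab of thickness $\sim\delta$ at depth $\sim s$ below a tangent hyperplane, where $\delta\lesssim s\ll1$. The slab meets the ball in volume $\sim\delta s^{(n-1)/2}$, and meets its boundary in area $\sim\delta s^{(n-3)/2}$. In both examples below we take such zones in the horizontal sections of the body, over an interval of heights of length $\sim1$. On their union $1-\|v\|_K\lesssim s$, so the union has $\mu_\kappa$-measure $\gtrsim\delta s^{\kappa+(n-1)/2}$.

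Let $K_1$ be the convex hull of $\mathbb B$ and $y=2e_d$. Its section at height $z\in[1,\frac32]$ is a ball of radius $(2-z)/\sqrt3$. Let $P$ be a fixed small ball centred at a unit vector with last coordinate $\frac12$. Consider $\xi\in P$ whose direction $\omega$ has $\omega_d=\frac{1-s}2$, where $A\delta\le s\le1/A$ and $A$ is a large constant. Then $h(\omega)-y\cdot\omega=s$, and the maximum of $(v-y)\cdot\omega$ on the section is
\[
(2-z)\big(|\bar\omega|/\sqrt3-\omega_d\big)\sim s.
\]
So the slab $|(v-y)\cdot\xi|\le2\delta$ cuts out zones as above, and $\Delta\sim s$ on them. By \eqref{e:test},
\[
\delta\int_{A\delta}^{1/A}s^{b+\frac{n-1}2}\dd s\lesssim\delta^{2/q}.
\]
Letting $\delta\to0$, we see that \eqref{e:main} for $K_1$ requires
\begin{equation}\label{e:apex}
b\ge\frac2q-\frac{d+2}2,\qquad\text{with strict inequality if }q=2.
\end{equation}

A cube satisfies \eqref{e:cap} only if $\gamma\le0$, and the ball requires \eqref{e:floor}. Together with \eqref{e:apex}, which follows from $\gamma\le0$ when $d=2$, this proves necessity in Theorem \ref{t:all}. The proof of Theorem \ref{t:unified} is complete.

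\begin{proposition}\label{p:four}
Let $d\ge3$ and $\kappa\in[-1,0]$. Suppose that $q<4$ and $r>\frac{2d}{d-2}$, or that $r<4$ and $\frac1q<\frac{d-2}2(\frac12-\frac1r)$. Then there are a somewhere curved body and an exponent $\beta_-$ for which \eqref{e:floor} and \eqref{e:cap} hold but \eqref{e:main} fails.
\end{proposition}

\begin{proof}
Let $K_2=\mathbb B+[-e_d,e_d]$. Apply \eqref{e:test} with $y=0$, $\delta\sim1$ and
\[
P=\{|\bar\xi-e_1|\le\tfrac12,\ |\xi_d|\le\ep\}.
\]
In the sections at heights $|z|\le1$, take the zones at depth between $A\ep$ and $2A\ep$ in direction $\bar\xi$. On them $\Delta\sim\ep$, so $\ep^{b+(d+2)/2}\lesssim\ep^{2/r}$. Thus \eqref{e:main} for $K_2$ requires $b\ge\frac2r-\frac{d+2}2$.

Both $K_1$ and $K_2$ are somewhere curved and satisfy $|\Gamma(\omega,\delta)|\lesssim\delta^{d/2}$. Indeed, if $|\bar\omega|\ge\frac1{10}$, each horizontal section of the cap is a cap of height $O(\delta)$ in an $n$-dimensional ball of radius at most $1$. Otherwise a small cap is a cap of a unit ball, or lies within $O(\delta)$ of the apex. So both bodies satisfy \eqref{e:cap} when $\gamma\le\frac{d-2}2$, that is, when $b\ge\frac2q+\frac dr-d$.

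Under the first hypothesis, take $K_1$ and $b$ slightly below $\frac2q-\frac{d+2}2$. Under the second, take $K_2$ and $b$ slightly below $\frac2r-\frac{d+2}2$. In each case $b$ exceeds both $-\frac{d+1}2$ and $\frac2q+\frac dr-d$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AAFM} R. Arya, S. Arya, G. D. da Fonseca, D. M. Mount, \emph{Optimal bound on the combinatorial complexity of approximating polytopes}, ACM Trans. Algorithms 18 (2022).
\bibitem{BaL} I. B\'ar\'any, D. G. Larman, \emph{Convex bodies, economic cap coverings, random polytopes}, Mathematika 35 (1988).
\bibitem{BBGL} J. Bennett, N. Bez, S. Guti\'errez, S. Lee, \emph{Estimates for the kinetic transport equation in hyperbolic Sobolev spaces}, arXiv:1607.03328.
\bibitem{BL} J. Bergh, J. L\"ofstr\"om, \emph{Interpolation Spaces: An Introduction}, Springer, 1976.
\bibitem{BCL} N. Bez, J. Cunanan, S. Lee, \emph{Smoothing estimates for the kinetic transport equation at the critical regularity}, arXiv:1709.04146.
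\bibitem{BG} N. Bournaveas, S. Guti\'errez, \emph{On the regularity of averages over spheres for kinetic transport equations in hyperbolic Sobolev spaces}, Rev. Mat. Iberoam. 23 (2007).
\bibitem{BP} N. Bournaveas, B. Perthame, \emph{Averages over spheres for kinetic transport equations; hyperbolic Sobolev spaces and Strichartz inequalities}, J. Math. Pures Appl. 80 (2001).
\bibitem{BNW} J. Bruna, A. Nagel, S. Wainger, \emph{Convex hypersurfaces and Fourier transforms}, Ann. of Math. 127 (1988).
\bibitem{Bus} S. Buschenhenke, \emph{A sharp $L^p$--$L^q$ Fourier restriction theorem for a conical surface of finite type}, Math. Z. 280 (2015).
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame, R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. 76 (1988).
\bibitem{GPS} F. Golse, B. Perthame, R. Sentis, \emph{Un r\'esultat de compacit\'e pour les \'equations de transport et application au calcul de la limite de la valeur propre principale d'un op\'erateur de transport}, C. R. Acad. Sci. Paris 301 (1985).
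\bibitem{Hic} J. Hickman, \emph{An affine Fourier restriction theorem for conical surfaces}, arXiv:1307.3735.
\bibitem{Ios} A. Iosevich, \emph{Fourier transform, $L^2$ restriction theorem, and scaling}, Boll. Unione Mat. Ital. (8) 2-B (1999).
\bibitem{KT} M. Keel, T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998).
\bibitem{KM} S. Klainerman, M. Machedon, \emph{Space-time estimates for null forms and the local existence theorem}, Comm. Pure Appl. Math. 46 (1993).
\bibitem{LP} J.-L. Lions, J. Peetre, \emph{Sur une classe d'espaces d'interpolation}, Publ. Math. IH\'ES 19 (1964).
\bibitem{SZ} A. Seeger, S. Ziesler, \emph{Riesz means associated with convex domains in the plane}, Math. Z. 236 (2001).
\bibitem{Wol} T. Wolff, \emph{A sharp bilinear cone restriction estimate}, Ann. of Math. 153 (2001).
\end{thebibliography}

\end{document}
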